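\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\newcommand\E{\mathop{\mathbb{E}}}
\newcommand\eps{\varepsilon}
\newcommand\bits{\{-1,1\}}
\newcommand\Maj{{\sf Maj}}
\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}

\title{Distance Amplification for Monotonicity via Majority of Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the distance amplification lemma of [Minzer, arXiv:2512.13566]. Replace a Boolean function by the majority of two copies of it and one copy of its dual, on disjoint variables. This preserves monotonicity, and a direct count shows that it increases the density of any sparse matching of violating pairs by a factor of $5/4$. Repeating the step turns distance $\eps$ from monotonicity into constant distance.

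The transformation is deterministic, and its blow-up is polynomial in $1/\eps$ instead of exponential. A separate short calculation shows that it reaches any distance below $1/2$. This answers two questions of Minzer, and extends the $n^{1/2-o(1)}$ lower bound for adaptive monotonicity testing to every fixed proximity parameter below $1/2$.
\end{abstract}

\section{Introduction}
We write bits as $\pm1$ and order the hypercube $\bits^n$ coordinatewise. A function $f\colon\bits^n\to\bits$ is monotone if it respects this order, and its distance from monotonicity is
\[
\eps(f)=\min\bigl\{\Pr[f(x)\neq g(x)] \;:\; g\colon\bits^n\to\bits\text{ is monotone}\bigr\},
\]
where $x$ is uniform. We call $f$ $\eps$-far from monotone if $\eps(f)\geq\eps$. An $\eps$-tester is a randomized algorithm with oracle access to $f$ that accepts monotone functions and rejects $\eps$-far functions, each with probability at least $2/3$. Unless stated otherwise, it may be two-sided (err in both cases) and adaptive (choose its queries according to earlier answers).

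The study of such testers began with the $O(n/\eps)$ upper bound of~\cite{GGLRS}. After the improvements in~\cite{CS,CST}, the work~\cite{KMS} reached $\tilde{O}(\sqrt n/\eps^2)$ queries with a non-adaptive tester, and this dependence on $n$ is essentially optimal for non-adaptive testers~\cite{FLNRRS,CST,CDST,CWX}. For adaptive testers, the lower bounds $\tilde\Omega(n^{1/4})$ of~\cite{BB} and $\tilde\Omega(n^{1/3})$ of~\cite{CWX} were followed by this theorem of Chen, Chen, Cui, Pires and Stockwell.

\begin{thm}[\cite{CCCPS}]\label{thm:CCCPS}
For every constant $c>0$ there is a constant $\eps_c>0$ such that every $\eps_c$-tester for $n$-variate functions makes $\Omega(n^{1/2-c})$ queries.
\end{thm}

Minzer~\cite{Minzer} removed the dependence of the proximity parameter on $c$. His amplification lemma gives a randomized transformation that preserves monotonicity and, with probability $0.99$, turns an $\eps$-far function into an $\Omega(1)$-far one. It multiplies the number of variables and the cost of a query by $2^{\Theta(1/\eps)}$. The proof roughly balances $f$, estimates its mean by sampling, and composes it with a tribes function tuned to the estimate. It then uses Chernoff bounds to control the degrees in a graph of violating pairs, prunes the graph, and extracts a matching.

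In this note we replace these steps by the iteration of one fixed operator,
\begin{equation}\label{eq:A}
(Af)(x,y,z)=\Maj\bigl(f(x),\,f(y),\,-f(-z)\bigr),\qquad x,y,z\in\bits^n.
\end{equation}
The analysis writes down a matching of violating pairs and bounds its size using $p^2+(1-p)^2\geq 1/2$. It gives the following stronger form of Minzer's lemma. Since we may add unused variables, we assume throughout that $n\geq5$.

\begin{lemma}\label{lem:main}
For every $\eps\in(0,1/2]$ there are an integer $k\leq\eps^{-5}$ and a deterministic transformation taking $f\colon\bits^n\to\bits$ to $f'\colon\bits^{kn}\to\bits$, such that:
\begin{enumerate}
\item Each value of $f'$ can be computed with $k$ queries to $f$ and no preprocessing.
\item If $f$ is monotone, then so is $f'$.
\item If $\eps(f)\geq\eps$, then $\eps(f')\geq 1/32$.
\end{enumerate}
\end{lemma}

As in~\cite{Minzer}, the lemma and Theorem~\ref{thm:CCCPS} give a lower bound at an absolute distance. This deduction is the only place where we rely on an outside result.

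\begin{thm}\label{thm:main}
Every $\frac1{32}$-tester for $n$-variate functions makes at least $n^{1/2-o(1)}$ queries.
\end{thm}

Minzer remarks that his argument can be adapted to reach any distance below $\frac{\ln2}{2}$. He leaves open whether the blow-up can be polynomial, and whether the distance can approach $1/2$, its largest possible value. Lemma~\ref{lem:main} settles the first question, and the same operator settles the second. The two results above do not depend on this refinement.

\begin{prop}\label{prop:half}
For every constant $\eta\in(0,1/2)$, Lemma~\ref{lem:main} and Theorem~\ref{thm:main} hold with $1/2-\eta$ in place of $1/32$, the bound on $k$ becoming $k\leq(\eps\eta^2)^{-4}$.
\end{prop}

\begin{remark}
From~\cite{Minzer} we keep the plan of composing on disjoint blocks and lifting violating pairs by changing one block. Recursive majority was studied in~\cite{BenOrLinial,MO}, and O'Donnell~\cite{OD} used it to amplify the hardness of balanced functions in ${\sf NP}$. The proof of Proposition~\ref{prop:half} adapts his noise stability argument (see also~\cite{HVV}), with the matched points serving as the hard-core set. Noise sensitivity was related to distance from monotonicity in~\cite[Lemma 14]{BB}, and composition was used to boost junta testers in~\cite{BKST}. The observation we add is that dualizing one of the three copies makes the majority step work for every $f$, so its mean never has to be corrected or estimated.
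\end{remark}

\section{Preliminaries}
\subsection{Matchings of Violating Pairs}
Points $x<y$ form a violating pair for $f$ if $f(x)=1$ and $f(y)=-1$. A \emph{matching} for $f$ is a family of disjoint violating pairs. Let $m(f)$ be the largest fraction of the hypercube covered by a matching. We need only the following weak form of a standard fact from~\cite{FLNRRS}.

\begin{lemma}\label{lem:matching}
Every $f\colon\bits^n\to\bits$ satisfies $m(f)/2\leq\eps(f)\leq m(f)$.
\end{lemma}
\begin{proof}
A monotone function disagrees with $f$ on at least one point of each violating pair, which gives the first inequality. For the second, let $S$ be the set covered by a largest matching, so that every violating pair meets $S$. Set $g(x)=1$ if some $y\leq x$ outside $S$ has $f(y)=1$, and $g(x)=-1$ otherwise. Then $g$ is monotone and agrees with $f$ outside $S$.
\end{proof}

We also note that unused variables do not change $\eps(f)$. A monotone approximation of $f$ extends to the larger cube with the same error. Conversely, a monotone function on the larger cube has error at least $\eps(f)$ under each fixing of the new variables.

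\subsection{The Dual and the Majority Function}\label{sec:maj}
The dual of $f$ is $f^*(z)=-f(-z)$. Negation reverses the order on both inputs and outputs. Hence $f^*$ is monotone if $f$ is, and if $z<z'$ is a violating pair for $f$, then $-z'<-z$ is a violating pair for $f^*$.

The majority function $\Maj\colon\bits^3\to\bits$ is monotone, so the operator $A$ in~\eqref{eq:A} preserves monotonicity. When two arguments of $\Maj$ differ, its value is the remaining argument.

\section{Proofs}
\subsection{Proof of Lemma~\ref{lem:main}}
We claim that every Boolean function $f$ on $n\geq5$ variables satisfies
\begin{equation}\label{eq:step}
m(Af)\geq\tfrac54\min\bigl(m(f),\tfrac1{16}\bigr).
\end{equation}
Take a matching for $f$ that covers a set $S$ of density exactly $s=\min(m(f),1/16)$. It is obtained by discarding pairs from a largest matching if necessary, as $2^n/16$ is even. Write the inputs of $Af$ as $(x,y,-z)$, so that its value is $\Maj(f(x),f(y),-f(z))$, and consider three disjoint sets of inputs:
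\[
\begin{array}{lll@{\qquad}l}
E_1:\ x\in S, & y,z\notin S, & f(y)=f(z), &\text{on which $Af$ equals } f(x);\\[2pt]
E_2:\ y\in S, & x,z\notin S, & f(x)=f(z), &\text{on which $Af$ equals } f(y);\\[2pt]
E_3:\ z\in S, & x,y\notin S, & f(x)\neq f(y), &\text{on which $Af$ equals } {-f(z)}=f^*(-z).
\end{array}
\]
Replacing the block that lies in $S$ by its partner in the matching splits each $E_i$ into pairs. These are violating pairs for $Af$ by the last column and, for $E_3$, by Section~\ref{sec:maj}. Thus a matching for $Af$ covers $E_1\cup E_2\cup E_3$.

Let $p=\Pr[f(x)=1\mid x\notin S]$. Two independent uniform points outside $S$ have the same value under $f$ with probability $q=p^2+(1-p)^2\geq1/2$. Adding the densities of the three sets gives
\[
m(Af)\geq s(1-s)^2\bigl(q+q+(1-q)\bigr)\geq\tfrac32\bigl(\tfrac{15}{16}\bigr)^2s\geq\tfrac54s,
\]
which is~\eqref{eq:step}.

Now set $d=\lfloor\log_{5/4}(1/\eps)\rfloor$, $f'=A^df$ and $k=3^d\leq(5/4)^{5d}\leq\eps^{-5}$. Each application of $A$ triples the number of variables and the cost of a query, and preserves monotonicity. This gives the first two items. If $\eps(f)\geq\eps$, then $m(f)\geq\eps$ by Lemma~\ref{lem:matching}, and $d$ applications of~\eqref{eq:step} give
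\[
m(f')\geq\min\bigl((5/4)^d\eps,\ 1/16\bigr)=1/16.
\]
By Lemma~\ref{lem:matching} again, $\eps(f')\geq1/32$.\hfill\qedsymbol

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:lower}
Let $Q(N)$ be the least query complexity of a $\frac1{32}$-tester for $N$-variate functions. Fix $c>0$, take $\eps_c$ from Theorem~\ref{thm:CCCPS}, and let $k$ be given by Lemma~\ref{lem:main} for $\eps=\eps_c$. For large $N$, put $n=\lfloor N/k\rfloor$. Given an $n$-variate function $f$, pad $f'$ to $N$ variables and run the tester on it. By Lemma~\ref{lem:main} this is an $\eps_c$-tester making at most $kQ(N)$ queries to $f$, so $kQ(N)=\Omega(n^{1/2-c})$.

Since $k$ does not depend on $N$, we get $\liminf_{N\to\infty}\frac{\log Q(N)}{\log N}\geq\frac12-c$. This holds for every $c>0$, and therefore $Q(N)\geq N^{1/2-o(1)}$.\hfill\qedsymbol

\subsection{Proof of Proposition~\ref{prop:half}}
Extend majority to $[-1,1]^3$ by $\Maj(a,b,c)=(a+b+c-abc)/2$. This polynomial is multilinear, so it takes values in $[-1,1]$, and $A$ now acts on $[-1,1]$-valued functions. For two such functions, write $u\preceq v$ if $\E[ug]\leq\E[vg]$ for every monotone Boolean function $g$.

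Suppose that $\eps(f)\geq\eps$. Obtain $u_0$ from $f$ by changing its value to $0$ on the points of a largest matching. Then $\E[u_0^2]=1-m(f)\leq1-\eps$. Also $f\preceq u_0$, since a matched pair $x<y$ contributes $g(x)-g(y)\leq0$ to the sum of $(f-u_0)g$ over the cube. We show that $A$ preserves this relation and shrinks the second moment.

First, $u\preceq v$ implies $Au\preceq Av$. Indeed, $u^*\preceq v^*$, because $\E[u^*g]=\E[ug^*]\leq\E[vg^*]=\E[v^*g]$ for monotone $g$. Pass from $Au$ to $Av$ by replacing the three arguments of $\Maj$ one at a time. Once the other two blocks are fixed, $\Maj$ is an affine function of the argument being replaced, with slope $(1-bc)/2\geq0$, where $b,c$ are the other two arguments. The restriction of a monotone $g$ to the remaining block is monotone. Hence no replacement decreases the correlation with $g$.

Second, let $\mu=\E[u]$ and $\sigma=\E[u^2]<1$. The variables $a=u(x)$, $b=u(y)$ and $c=u^*(z)$ are independent, with means $\mu,\mu,-\mu$ and second moment $\sigma$. Taking expectations in
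\[
4\Maj(a,b,c)^2=a^2+b^2+c^2+a^2b^2c^2+2ab(1-c^2)+2ac(1-b^2)+2bc(1-a^2),
\]
we find that $\sigma'=\E[(Au)^2]$ satisfies
\[
\sigma'=\frac{3\sigma+\sigma^3-2\mu^2(1-\sigma)}{4}\leq\frac{\sigma(3+\sigma^2)}{4}\leq\frac{3\sigma}{4-\sigma}.
\]
The last step holds because $(3+\sigma^2)(4-\sigma)=12-\sigma(1-\sigma)(3-\sigma)\leq12$. Thus $\sigma'<1$ and $\frac{\sigma'}{1-\sigma'}\leq\frac34\cdot\frac{\sigma}{1-\sigma}$.

By induction, $A^df\preceq A^du_0$ and $\E[(A^du_0)^2]\leq(3/4)^d/\eps$. For a monotone function $g$ nearest to $A^df$, the Cauchy--Schwarz inequality gives
\[
1-2\eps(A^df)=\E[(A^df)\,g]\leq\E[(A^du_0)\,g]\leq\sqrt{(3/4)^d/\eps}.
\]
For $d=\lfloor\log_{4/3}(1/(\eps\eta^2))\rfloor$, the right-hand side is at most $\sqrt{4/3}\,\eta\leq2\eta$. So $f'=A^df$ has $\eps(f')\geq1/2-\eta$, and the first two items of Lemma~\ref{lem:main} hold as before with $k=3^d\leq(4/3)^{4d}\leq(\eps\eta^2)^{-4}$. The argument of Section~\ref{sec:lower} now applies unchanged to $(1/2-\eta)$-testers.\hfill\qedsymbol

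\end{document}
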